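\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theor}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\calO}{\mathcal O}
\newcommand{\calH}{\mathcal H}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calM}{\mathcal M}
\newcommand{\calY}{\mathcal Y}
\newcommand{\gtX}{\mathfrak X}
\newcommand{\gtY}{\mathfrak Y}
\newcommand{\gtZ}{\mathfrak Z}
\newcommand{\bfR}{\mathbf R}
\newcommand{\bfZ}{\mathbf Z}
\newcommand{\bfQ}{\mathbf Q}
\newcommand{\bfG}{\mathbf G}
\newcommand{\tilk}{\widetilde k}
\newcommand{\ok}{\overline k}
\newcommand{\oM}{\overline M}
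\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\cha}{char}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}

\begin{document}

\title[Maximality loci via triangular coordinates]{Maximality loci of pluricanonical forms via triangular coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Berkovich analytic spaces, K\"ahler seminorms, pluricanonical forms, skeletons.}

\begin{abstract}
Let $X$ be a compact quasi-smooth Berkovich space over a field of residue characteristic zero. Temkin proved that the K\"ahler seminorm of a non-zero pluricanonical form on $X$ is maximal along a PL subspace, which lies in the skeleton of every semistable formal model. We give an elementary proof of this theorem. It needs no alterations and no ramification theory beyond tame extensions. The PL subspace is found by an induction on the dimension that uses only Newton polygons and Gauss valuations.
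\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Kontsevich and Soibelman \cite{KS} showed that a volume form on a variety over $\mathbf C((t))$ singles out a skeleton in its analytification. Musta\c{t}\u{a} and Nicaise \cite{MN} extended the construction to pluricanonical forms over discretely valued fields, and computed the skeleton on normal crossings models. Temkin \cite{Tem16} then defined the K\"ahler seminorm, which makes sense over any ground field and does not refer to models. His main theorem states that in residue characteristic zero the locus where the seminorm of a pluricanonical form is maximal is piecewise linear (PL), and is contained in the skeleton of any semistable model.

Temkin's proof, the only one we know in this generality, has two demanding parts. The first is the computation of the seminorm at a point. It rests on the work of Gabber and Ramero \cite{GR} on cotangent complexes of valuation rings, on a theory of almost tame extensions, and on the stability theorem. The second is the finiteness implicit in the term PL. It is obtained by covering the space with a semistable one, using altered local uniformization \cite{Tem17}, and then applying a theorem of Ducros and Thuillier on images of skeletons, see \cite{DT}.

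The aim of this paper is to prove the theorem without any of these tools. We start from the definition of the seminorm and use no result of \cite{Tem16}.

\subsection{Methods}

\subsubsection{Jacobians instead of modules of differentials}
The canonical sheaf has rank one, so the seminorm of a generator is just the inverse of the norm of the corresponding Jacobian. A Jacobian is a derivation in each argument, and a bound on a derivation survives completions and tame extensions. This is all the local theory we need.

\subsubsection{Moving a valuation instead of uniformizing it}
After an approximation, the space is defined by bounds on finitely many algebraic functions of $t_1,\dots,t_n$, and the form is an algebraic multiple of a power of $dt_1\wedge\dots\wedge dt_n$. Consider the coordinates $y_i=t_i-a_i$, where $a_i$ is an algebraic function of $t_1,\dots,t_{i-1}$. They have Jacobian $1$. We find finitely many such systems with the following property: any valuation can be replaced by one that is monomial in one of the systems, without changing the absolute values of these coordinates or of the given functions. The replacement stays in the space, and it strictly increases the seminorm of the form unless the original valuation was already monomial. So the maximality locus lies in finitely many skeletons.

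\subsubsection{Sources of the ideas}
Centering a variable at the nearest root is the basic step of the cell decompositions of Cohen and Denef \cite{Coh,Den}. Induction through fibrations by curves is used to study skeletons in \cite{HL} and \cite{Duc12}. Combining Newton polygons with generic projections goes back to Bieri and Groves \cite{BG}, and Lemma~\ref{pieces} is a standard algebraization in the style of Elkik \cite{Elk}. Formulas related to Lemma~\ref{onpiece}(ii) appear in \cite[\S8.1]{Tem16}, in \cite{Gun} and, in one variable, in \cite{Mae}. In Section~\ref{semisec} we borrow two arguments of Temkin: the choice of a polynomial of least degree from \cite[Lemma~5.7.6]{Tem16}, and the use of the special fiber from \cite[Theorem~8.2.4]{Tem16}. Our contribution is Proposition~\ref{move} together with its use in place of uniformization, and the reduction of the local theory to Lemma~\ref{change}.

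\subsection{Overview of the paper and the main result}
Let $M_\phi$ and $\oM_\phi$ denote the maximality loci of the K\"ahler seminorm and of the geometric K\"ahler seminorm of a form $\phi$. The terminology is recalled in \S\ref{convsec} and \S\ref{semirecall}. The following statement contains Theorems 8.2.4 and 8.2.9 of \cite{Tem16}. It does not require $X$ to be strictly analytic.

\begin{theor}\label{main}
Let $X$ be a compact quasi-smooth $H$-strict $k$-analytic space of pure dimension $n$, let $m\ge1$, and let $\phi\in\Gamma(X,\omega_X^{\otimes m})$ be non-zero.

(i) If $\cha(\tilk)=0$ then $M_\phi=\oM_\phi$ is a compact $\bfZ_H$-PL subspace of $X$. More precisely, it is the union of the skeletons of finitely many monomial charts with affinoid sources.

(ii) Let $\cha(\tilk)$ be arbitrary and let $\gtX$ be a semistable formal model of $X$. Then $\oM_\phi\subseteq S(\gtX)$. If $\gtX$ is strictly semistable then $\oM_\phi$ is a union of faces of $S(\gtX)$.
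\end{theor}

Section~\ref{jacsec} expresses the seminorm through Jacobians. Section~\ref{valsec}, which is pure valuation theory, constructs the systems of coordinates. Part (i) of the theorem is proved in Section~\ref{plsec} and part (ii) in Section~\ref{semisec}.

\section{K\"ahler seminorms and Jacobians}\label{jacsec}

\subsection{Conventions}\label{convsec}

\subsubsection{Analytic spaces}
The ground field $k$ is complete for a non-archimedean real valuation, possibly trivial, and $\tilk$ is its residue field. We fix a non-trivial divisible group $H$ with $\abs{k^\times}\subseteq H\subseteq\bfR_{>0}$. Analytic spaces and domains are $H$-strict, that is, defined with radii in $H$; for $H=\bfR_{>0}$ this is no restriction. The space $X$ is always quasi-smooth of pure dimension $n$, so $\omega_X=\bigwedge^n\Omega_X$ is invertible. Valuations and semivaluations on $k$-algebras are real and extend the valuation of $k$.

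\subsubsection{Monomial points and PL subspaces}
Given a tuple of functions $y=(y_1,\dots,y_n)$, a point or a valuation $x$ is \emph{$y$-monomial} if all $\abs{y_i}_x$ are non-zero and $\abs{\sum c_Iy^I}_x=\max\abs{c_Iy^I}_x$ for every polynomial over $k$. A \emph{monomial chart} is a morphism $y\colon U\to\bfG_m^n$ with zero-dimensional fibers, where $U$ is an analytic domain in $X$. Its \emph{skeleton} is the set of $y$-monomial points of $U$. As in \cite[\S7.2]{Tem16}, a \emph{$\bfZ_H$-PL subspace} is a finite union of such skeletons. The name is justified by results of \cite{Duc12,DT}, which play no role in our proof.

\subsubsection{The K\"ahler seminorm}
Let $\calO_x$ be the ring of germs of functions defined on analytic domains containing $x\in X$. The K\"ahler seminorm of a germ of a $1$-form is
\[
\norm{\alpha}_x=\inf\Bigl\{\max_j\abs{c_jb_j}_x\ :\ \alpha=\sum_jc_j\,db_j,\quad b_j,c_j\in\calO_x\Bigr\},
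\]
and exterior and tensor powers carry the induced seminorms. This is the definition of \cite[\S4.1.1, \S6.1.1]{Tem16} read at a stalk. There the formula is written with spectral norms on affinoid domains and is then sheafified, which does not affect stalks. Clearly, $\norm{\ }_x$ can be computed in any analytic domain containing $x$.

Let $\ok$ be the completed algebraic closure of $k$. The \emph{geometric} K\"ahler seminorm of a form at $x$ is the K\"ahler seminorm of its pullback at any point of $X_{\ok}$ over $x$. Such points are Galois conjugate, so the choice does not matter.

\subsection{The Jacobian formula}

\subsubsection{Jacobians}
Let $B$ be a $k$-algebra with a homomorphism to a complete real-valued extension $E$ of $k$, and write $\abs b$ for the absolute value of the image of $b$. By a \emph{Jacobian} on $B$ we mean an alternating map $J\colon B^n\to E$ that is a $k$-derivation in each argument. Set
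\[
\nu(B)=\inf\Bigl\{\frac{\abs{b_1\cdots b_n}}{\abs{J(b)}}\ :\ b\in B^n,\ J(b)\ne0\Bigr\}.
\]
An algebra that maps to $B$ inherits a Jacobian, so $\nu$ is defined for it too.

If the semivaluation of $B$ is $y$-monomial and $J(y)\neq0$ then
\begin{equation}\label{gauss}
\nu(k[y])=\abs{y_1\cdots y_n}/\abs{J(y)}.
\end{equation}
Indeed, $J(b)=J(y)\det(\partial b_i/\partial y_j)$ for $b\in k[y]^n$, and $\abs{\partial b_i/\partial y_j}\le\abs{b_i}/\abs{y_j}$.

A generator $e$ of $\omega_X$ at $x$ defines the Jacobian $J(b)=(db_1\wedge\dots\wedge db_n/e)(x)$ on $\calO_x$, with values in $\calH(x)$. It is bounded on the algebra of any affinoid domain containing $x$.

\begin{lem}\label{formula}
With this notation, $\norm e_x=\nu(\calO_x)$, and $\norm{he^{\otimes m}}_x=\abs h_x\norm e_x^m$ for $h\in\calO_x$.
\end{lem}
\begin{proof}
By definition, $\norm e_x$ is the infimum of $\max_j\abs{c_jb_{j1}\cdots b_{jn}}_x$ over the representations $e=\sum_jc_j\,db_{j1}\wedge\dots\wedge db_{jn}$. For any of them $1=\sum_jc_j(x)J(b_j)$, so $\abs{c_j}_x\abs{J(b_j)}\ge1$ for some $j$. Hence $\norm e_x\ge\nu(\calO_x)$. Conversely, each $b$ with $J(b)\ne0$ gives a representation with one term, in which $\abs c_x=\abs{J(b)}^{-1}$. The second formula holds because $\omega_X$ has rank one.
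\end{proof}

\subsection{Changing the ring}

\subsubsection{Tame extensions}\label{tamesec}
We recall a textbook fact, see \cite[Proposition~II.7.7]{Neu} and its proof. A finite tame extension of complete fields is a tower of extensions $F(u)/F$ of the following two kinds:
\begin{itemize}
\item[(a)] unramified ones, where $\abs u=1$ and the minimal polynomial $P$ of $u$ has integral coefficients and separable irreducible reduction;
\item[(b)] radical ones, where $u^l=a\in F$, $\abs l=1$, and $\abs u$ has order $l$ modulo $\abs{F^\times}$.
\end{itemize}
In both cases $\abs{\sum c_iu^i}=\max\abs{c_iu^i}$ for $c_i\in F$ and $0\le i<[F(u):F]$. In residue characteristic zero every finite extension is tame.

\begin{lem}\label{change}
Let $B\to B'$ be a homomorphism of $k$-algebras and let $J$ be an $E$-valued Jacobian on $B'$. Then $\nu(B)=\nu(B')$ in each of the following cases.

(i) $B'$ is a Banach algebra, $B'\to E$ and $J$ are bounded, and the image of $B$ is dense.

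(ii) $\Omega_{B'/B}=0$, and the closures $K\subseteq L$ of the subfields of $E$ generated by $B$ and $B'$ form a finite tame extension.
\end{lem}
\begin{proof}
We must extend an inequality $c\abs{J(b)}\le\abs{b_1\cdots b_n}$, where $c>0$, from $B^n$ to $B'^n$. Doing this one argument at a time, we reduce to the following claim: if a derivation $D\colon B'\to E$ (bounded in case (i)) satisfies $\abs{Db}\le C\abs b$ on $B$, then it does so on $B'$. In case (i) this is clear by continuity.

In case (ii), $D$ vanishes on the kernel of $B\to E$. By the quotient rule and continuity it induces a derivation $K\to E$ with the same bound. This derivation extends uniquely to $L$, and the extension induces $D$ on $B'$ because $\Omega_{B'/B}=0$. It remains to carry the bound through an extension $F(u)/F$ as in \S\ref{tamesec}. In case (a) we have $Du=-P^D(u)/P'(u)$, where $P^D$ is obtained by applying $D$ to the coefficients and $\abs{P'(u)}=1$. In case (b) we have $Du/u=Da/(la)$. Either way $\abs{Du}\le C\abs u$, so $\abs{D(\sum c_iu^i)}\le C\max\abs{c_iu^i}=C\abs{\sum c_iu^i}$.
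\end{proof}

\begin{cor}\label{affinoid}
Let $e$ be a generator of $\omega_X$ at $x$.

(i) $\norm e_x=\nu(\calO(V))$ for any affinoid domain $V$ containing $x$.

(ii) If $\cha(\tilk)=0$ then the K\"ahler seminorm coincides with the geometric one.
\end{cor}
\begin{proof}
(i) By the Gerritzen--Grauert theorem, every affinoid domain in $V$ is a finite union of rational domains \cite{Tem05}. So any finite set of germs at $x$ is defined on a rational domain $V'\subseteq V$ containing $x$ (it need not be $H$-strict). A localization of $\calO(V)$ is dense in $\calO(V')$, hence $\nu(\calO(V))=\nu(\calO(V'))$ by Lemma~\ref{change}. Now use Lemma~\ref{formula}.

(ii) The algebras $\calO(V)\otimes_kl$, with $l/k$ finite, are \'etale over $\calO(V)$ and their union is dense in $\calO(V_{\ok})$. Apply Lemma~\ref{change} and (i).
\end{proof}

\section{Triangular coordinates}\label{valsec}
Throughout Section~\ref{valsec}, $\cha(k)=0$. We fix an algebraic closure $K_n$ of $k(t_1,\dots,t_n)$ and denote by $K_i$ the algebraic closure of $k(t_1,\dots,t_i)$ in it. Each $K_i$ is algebraically closed.

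\subsection{Simultaneous conjugation}
A Newton polygon gives the absolute values of the conjugates of one element. The next lemma lets us treat several elements at once.

\begin{lem}\label{conj}
Let $F$ be a field of characteristic zero with algebraic closure $K$, and let $G\subset K^\times$ be finite. There is a finite set $G^\sharp\subset K^\times$ with the following property. Suppose that $\chi,\chi'\colon K^\times\to\bfR_{>0}$ are homomorphisms and that each $f\in G^\sharp$ has a conjugate $f'$ over $F$ with $\chi'(f')=\chi(f)$. Then there is a single $\sigma\in\Gal(K/F)$ such that $\chi'(\sigma g)=\chi(g)$ for all $g\in G$.
\end{lem}
\begin{proof}
Let $G=\{g_0,\dots,g_s\}$ lie in a Galois extension $F'/F$ of degree $d$. Let $G^\sharp$ consist of the elements $f_j=\prod_ig_i^{\,j^i}$ for $1\le j\le ds+1$. By the pigeonhole principle, some $\sigma\in\Gal(F'/F)$ satisfies $\chi'(\sigma f_j)=\chi(f_j)$ for $s+1$ values of $j$. These values are roots of the polynomial $\sum_{i=0}^sT^i\log\bigl(\chi'(\sigma g_i)/\chi(g_i)\bigr)$, so all its coefficients vanish.
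\end{proof}

\subsection{Adapted systems}

\subsubsection{Definitions}
Let $y=(y_1,\dots,y_n)$ be a tuple in which $y_i$ is a non-constant element of $K_{i-1}[t_i]$. We say that $y$ is \emph{adapted} to a valuation $x$ of $K_n$ if
\[
\abs{y_i-c}_x\ge\abs{y_i}_x\qquad\text{for all $i$ and all $c\in K_{i-1}$.}
\]
We call $y$ a \emph{triangular system} if $y_i=t_i-a_i$ with $a_i\in K_{i-1}$. In this case $\det(\partial y_i/\partial t_j)=1$. For each triangular system we fix a tuple $Q=Q(y)$ of non-zero polynomials $Q_i\in k[t_1,\dots,t_i]$ with $Q_i(t_1,\dots,t_{i-1},a_i)=0$.

\begin{lem}\label{adapted}
If $y$ is adapted to $x$ then $x$ is $y$-monomial. If, in addition, $y$ is a triangular system then $x$ is also $Q(y)$-monomial.
\end{lem}
\begin{proof}
The condition implies that $\abs{y_i-c}_x=\max(\abs{y_i}_x,\abs c_x)$ for $c\in K_{i-1}$. Since polynomials over $K_{i-1}$ split into linear factors, $x$ restricts to the Gauss valuation of radius $\abs{y_i}_x$ on $K_{i-1}[y_i]$. As $y_1,\dots,y_{i-1}\in K_{i-1}$, the first claim follows by induction. If $y$ is triangular then $Q_i$ is a polynomial in $y_i$ over $K_{i-1}$ with no constant term. Hence $\abs{Q_i-c}_x\ge\abs{Q_i}_x$ for $c\in K_{i-1}$, that is, $Q$ is adapted to $x$.
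\end{proof}

\subsubsection{Moving a valuation}
The following result is the source of the finiteness in Theorem~\ref{main}(i).

\begin{prop}\label{move}
For any finite set $G\subset K_n^\times$ there is a finite set $\calY$ of triangular systems with the following property. For every valuation $x$ of $K_n$ there exist $y\in\calY$ and a valuation $x'$ of $K_n$ such that $y$ is adapted to $x'$ and $x'$ agrees with $x$ on $G\cup\{y_1,\dots,y_n\}$.
\end{prop}
\begin{proof}
We induct on $n$. For $n=0$ take $x'=x$. Let $n>0$ and set $F=K_{n-1}(t_n)$.

Step 1. \emph{We may assume that $G\subset F$.} Take $G^\sharp$ as in Lemma~\ref{conj}, and let $G_0\subset F$ consist of the non-zero coefficients of the minimal polynomials of its elements. If $x'$ agrees with $x$ on $G_0$ then these polynomials have the same Newton polygons for $x$ and for $x'$. So each $f\in G^\sharp$ has a conjugate $f'$ with $\abs{f'}_{x'}=\abs f_x$. By the lemma, $x'\circ\sigma$ agrees with $x$ on $G$ for some $\sigma\in\Gal(K_n/F)$. All other requirements on $x'$ concern only its restriction to $F$, which $\sigma$ does not change. Thus it suffices to treat $G_0$.

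Step 2. \emph{The nearest root.} After factoring into linear terms, we may assume that $G=G_1\cup\{t_n-a:a\in A\}$, where $G_1\subset K_{n-1}^\times$ and $\emptyset\ne A\subset K_{n-1}$ are finite. Apply the induction hypothesis to the union of $G_1$ and the set of non-zero differences of elements of $A$. Let $\calY'$ be the resulting set of systems, and put
\[
\calY=\{(y',t_n-a)\ :\ y'\in\calY',\ a\in A\}.
\]
Given $x$, choose $a\in A$ for which $\rho=\abs{t_n-a}_x$ is minimal. Then
\begin{equation}\label{nearest}
\abs{t_n-b}_x=\max(\rho,\abs{a-b}_x)\qquad\text{for all }b\in A.
\end{equation}
Applied to the restriction of $x$, the induction hypothesis provides $y'\in\calY'$ and a valuation $x'$ of $K_{n-1}$. Extend $x'$ to $F$ as the Gauss valuation of radius $\rho$ in $t_n-a$, and then arbitrarily to $K_n$. The system $y=(y',t_n-a)$ is adapted to $x'$, and \eqref{nearest} holds for $x'$ as well. Since $x$ and $x'$ agree on $G_1$, on $y'$ and on the differences $a-b$, they agree on $G$ and on $y$.
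\end{proof}

\section{The maximality locus is PL}\label{plsec}
Throughout Section~\ref{plsec}, $\cha(\tilk)=0$.

\subsection{Algebraization}

\subsubsection{Algebraic pieces}
Let $B$ be an integral domain that is \'etale over $k[t]=k[t_1,\dots,t_n]$, and let $f_1,\dots,f_N$ generate it over $k$. By an \emph{algebraic piece} we mean a space isomorphic to an affinoid domain
\[
\{x\in(\Spec B)^{\rm an}\ :\ \abs{f_j}_x\le r_j\text{ for all }j\},\qquad r_j\in H.
\]
Its points are the semivaluations of $B$ satisfying these inequalities, the image of $B$ in its affinoid algebra is dense, and $dt=dt_1\wedge\dots\wedge dt_n$ generates its canonical sheaf.

\begin{lem}\label{pieces}
If $X$ is compact then it is a finite union of affinoid domains that are algebraic pieces.
\end{lem}
\begin{proof}
We may assume that $X=\calM(R/I)$ with $R=k\{r_1^{-1}T_1,\dots,r_N^{-1}T_N\}$, and work near a point $x$. We use the Jacobian criterion for quasi-smoothness \cite[\S\S5.2--5.3]{Duc18}. After renumbering the variables, it gives $F_{n+1},\dots,F_N\in I$ and $g\in R$ with $g(x)\ne0$ such that, after inverting $g$, the $F_i$ generate $I$ and $\Delta=\det(\partial F_i/\partial T_j)_{i,j>n}$ is a unit modulo $I$. Passing to a neighborhood $\{\abs g\ge\delta\}$, $\delta\in H$, adds one variable $S$ and one equation $gS-1$. So we may assume that $I=(F)$ and that $1=u\Delta+\sum v_iF_i$ in $R$.

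Choose polynomials $F'_i$ within $\veps$ of $F_i$, and let $\Delta'$ be their determinant. Provide $A=R/(F)$ and $A'=R/(F')$ with the quotient norms. For small $\veps$, the above identity shows that $\Delta$ and $\Delta'$ are invertible in both algebras, with inverses bounded independently of $\veps$. By Hensel's lemma, in either algebra each of the systems $F=0$ and $F'=0$ has a unique solution $T+\eta$ with $\eta_1=\dots=\eta_n=0$ and $\eta$ small, and in fact $\eta=O(\veps)$. These solutions define homomorphisms $A'\to A$ and $A\to A'$, which are mutually inverse by the uniqueness.

The algebra $B=k[T,1/\Delta']/(F')$ is \'etale over $k[T_1,\dots,T_n]$, and $\calM(A')$ is given in $(\Spec B)^{\rm an}$ by $\abs{T_j}\le r_j$ and $\abs{1/\Delta'}\le C$ for a large $C\in H$. It remains to split $B$ into a product of domains.
\end{proof}

\subsection{The seminorm on an algebraic piece}
Let $X$ be an algebraic piece. We embed $B$ into $K_n$ over $k[t]$ and set $J(b)=\det(\partial b_i/\partial t_j)$. By Corollary~\ref{affinoid}(i) and Lemma~\ref{change}(i),
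\begin{equation}\label{overB}
\norm{dt}_x=\inf\bigl\{\abs{b_1\cdots b_n}_x/\abs{J(b)}_x\ :\ b\in B^n,\ \abs{J(b)}_x\ne0\bigr\}.
\end{equation}
In particular, $\norm{dt}$ is bounded and upper semicontinuous on $X$.

\begin{lem}\label{onpiece}
(i) If $x\in X$ has a non-zero kernel in $B$ then $\norm{dt}_x=0$.

(ii) Otherwise, extend $x$ to a valuation of $K_n$. Then for any transcendence basis $y$ of $K_n/k$ we have $\norm{dt}_x\le\abs{y_1\cdots y_n/J(y)}_x$, with equality if $x$ is $y$-monomial.

(iii) If $0\ne h\in\calO(X)$ then there is $x\in X$ with $\abs h_x>0$ and $\norm{dt}_x>0$.
\end{lem}
\begin{proof}
(i) Since $B$ is a domain algebraic over $k[t]$, the kernel contains a non-zero $P\in k[t]$. Choose $P$ of least degree. Some $\partial P/\partial t_i$ is non-zero and hence lies outside the kernel. In \eqref{overB} take for $b$ the tuple $t$ with $t_i$ replaced by $P$.

(ii) The field $K_n$ is a filtered union of finite extensions of the fraction field of $B$, and also of finite extensions of $k(y)$. Since $\cha(\tilk)=0$, Lemma~\ref{change}(ii) gives $\nu(B)=\nu(K_n)=\nu(k[y])$. Now use \eqref{overB} and \eqref{gauss}.

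(iii) As $X$ is reduced, $h(x_0)\ne0$ for some $x_0$. Over a large enough extension $L$ of $k$, the point $x_0$ lifts to an $L$-point of $X_L$. It is an interior point of $X_L$, and $t$ is a local isomorphism there. So it is the center of a closed polydisc in $X_L$ of some radius $\rho>0$ in the coordinates $t$. Let $x\in X$ be the image of the maximal point of this polydisc. Then $\abs h_x\ge\abs h_{x_0}$ and $\abs{\partial b/\partial t_i}_x\le\abs b_x/\rho$ for $b\in B$. Hence $\norm{dt}_x\ge\rho^n$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}(i)}
The equality $M_\phi=\oM_\phi$ follows from Corollary~\ref{affinoid}(ii). We describe $M_\phi$ in four steps.

\subsubsection{Reduction to an algebraic form}
Cover $X$ by finitely many algebraic pieces. On each of them $\norm\phi$ is upper semicontinuous, so it attains its maximum along a compact set. The largest of these maxima, $M$, is positive by Lemma~\ref{onpiece}(iii). We may treat the pieces with maximum $M$ separately, so assume that $X$ is an algebraic piece and $\phi=h\,dt^{\otimes m}$.

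Choose $h'\in B$ such that $\abs{h-h'}_x\norm{dt}_x^m<M$ for all $x\in X$. By the ultrametric inequality, replacing $h$ with $h'$ changes neither $M$ nor $M_\phi$. So assume that $h\in B$. Let $G$ consist of $h$ and the non-zero $f_j$, and let $\calY$ be as in Proposition~\ref{move}.

\subsubsection{Maximal points are monomial}\label{maxmon}
Let $x\in M_\phi$. By Lemma~\ref{onpiece}(i), $x$ is a valuation of $B$, and we extend it to $K_n$. Take $y\in\calY$ and $x'$ as in Proposition~\ref{move}. Since $x'$ agrees with $x$ on the $f_j$, it defines a point of $X$. It is $y$-monomial and $J(y)=1$, so Lemma~\ref{onpiece}(ii) gives
\[
M=\norm\phi_x\le\abs h_x\abs{y_1\cdots y_n}_x^m=\abs h_{x'}\abs{y_1\cdots y_n}_{x'}^m=\norm\phi_{x'}\le M.
\]
Therefore $\norm{dt}_x=\abs{y_1\cdots y_n}_x$. If we had $\abs{y_i-c}_x<\abs{y_i}_x$ for some $c\in K_{i-1}$, then replacing $y_i$ with $y_i-c$ would give a triangular system with a smaller product, contradicting Lemma~\ref{onpiece}(ii). Thus $y$ is adapted to $x$. By Lemma~\ref{adapted}, $x$ is both $y$-monomial and $Q(y)$-monomial.

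\subsubsection{The maximum lies in $H$}
Keep $x$ and $y$ as above and suppose that $M\notin H$. Since $\bfR_{>0}/H$ is a $\bfQ$-vector space, there is a homomorphism $\lambda\colon\bfR_{>0}\to\bfR_{>0}$ that is trivial on $H$ and has $\lambda(M)>1$. For $\veps>0$ the homomorphism $\psi(s)=s\lambda(s)^\veps$ fixes $H$ pointwise and satisfies $\psi(M)>M$. On any given finite set it is strictly increasing once $\veps$ is small. Let $x_\veps$ be a $y$-monomial valuation of $K_n$ with $\abs{y_i}_{x_\veps}=\psi(\abs{y_i}_x)$.

Take $f\in K_n^\times$, and let $\sum c_{Ij}y^IT^j\in k[y,T]$ be an irreducible polynomial with root $f$. For a $y$-monomial valuation, the Newton polygon tells us that $s>0$ is the absolute value of a conjugate of $f$ over $k(y)$ if and only if the maximum of the numbers $\abs{c_{Ij}y^I}s^j$ is attained for two different $j$. This holds for $x$ and $s=\abs f_x$. Applying $\psi$ to these numbers, we see that it holds for $x_\veps$ and $\psi(\abs f_x)$ when $\veps$ is small.

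Hence for small $\veps$ Lemma~\ref{conj} applies over $k(y)$ to $\chi=\psi\circ\abs{\ }_x$ and $\chi'=\abs{\ }_{x_\veps}$. It yields a $y$-monomial valuation $x''=x_\veps\circ\sigma$ with $\abs g_{x''}=\psi(\abs g_x)$ for all $g\in G$. If $\veps$ is small then $\psi(\abs{f_j}_x)\le\psi(r_j)=r_j$ for all non-zero $f_j$, so $x''$ defines a point of $X$. By Lemma~\ref{onpiece}(ii),
\[
\norm\phi_{x''}=\abs h_{x''}\abs{y_1\cdots y_n}^m_{x''}=\psi(M)>M,
\]
a contradiction. So $M\in H$.

\subsubsection{The charts}
Let $Q$ run through the tuples $Q(y)$ with $y\in\calY$. The $Q_i$ and $J(Q)=\prod_i\partial Q_i/\partial t_i$ are non-zero elements of $B$, so they have no zeros on the compact set $M_\phi$. Choose $\delta\in H$ that bounds their absolute values on $M_\phi$ from below. Set $h_Q=h\cdot(Q_1\cdots Q_n/J(Q))^m$ and
\[
U_Q=\{x\in X\ :\ \abs{Q_i}_x\ge\delta\text{ for all }i,\ \ \abs{J(Q)}_x\ge\delta,\ \ \abs{h_Q}_x\ge M\}.
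\]
This is an $H$-strict affinoid domain. Since $J(Q)$ is invertible on it, $Q\colon U_Q\to\bfG_m^n$ is a monomial chart.

A $Q$-monomial point $x\in X$ has zero kernel in $k[Q]$, hence also in $B$, and so $\norm\phi_x=\abs{h_Q}_x$ by Lemma~\ref{onpiece}(ii). Therefore the skeleton of the chart $U_Q\to\bfG_m^n$ is precisely the set of $Q$-monomial points of $M_\phi$. By \S\ref{maxmon}, these finitely many skeletons cover $M_\phi$. \qed

\begin{rem}
(i) Suppose that $X$ is not compact and $M_\phi$ is non-empty. Applying the theorem to compact analytic domains, we see that $M_\phi$ meets each of them in a compact $\bfZ_H$-PL subspace, possibly empty.

(ii) The proof gives no information on the PL property when $\cha(\tilk)>0$, because Lemma~\ref{onpiece}(ii) relies on tameness.
\end{rem}

\section{Semistable models}\label{semisec}
In this section the residue characteristic is arbitrary.

\subsection{Two computations}

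\subsubsection{The torus}
Let $T_1,\dots,T_n$ be the coordinates of $\bfG_m^n$ and set $e=\frac{dT_1}{T_1}\wedge\dots\wedge\frac{dT_n}{T_n}$.

\begin{lem}\label{torus}
If $k$ is algebraically closed then $\norm e_x\le1$ for all $x\in\bfG_m^n$, with equality if and only if $x$ is $T$-monomial.
\end{lem}
\begin{proof}
Polynomials are dense in the algebra of a polydisc, so $\norm e_x=\nu(k[T])$ by Corollary~\ref{affinoid}(i) and Lemma~\ref{change}(i). Since $J(T)=T_1\cdots T_n$, formula \eqref{gauss} gives $\norm e_x=1$ at monomial points.

Suppose that $x$ is not monomial, and set $\abs{\sum c_IT^I}'=\max\abs{c_IT^I}_x$. Choose a polynomial $P=\sum c_IT^I$ of least degree with $\abs P_x<\abs P'$. Dropping the smaller terms, we may assume that all its terms have the same absolute value. Clearly, $P$ is not constant. Some exponent $I_i$ occurring in $P$ is non-zero in $\tilk$. Otherwise $p=\cha(\tilk)>0$ divides all exponents, and $P_1=\sum c_I^{1/p}T^{I/p}$ satisfies $\abs{P_1^p-P}'<\abs P'$. Then $\abs{P_1}_x<\abs{P_1}'$, although $P_1$ has smaller degree.

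For this $i$, minimality of the degree gives $\abs{\partial P/\partial T_i}_x=\abs{\partial P/\partial T_i}'=\abs P'/\abs{T_i}_x$. Taking for $b$ the tuple $T$ with $T_i$ replaced by $P$, we obtain $\norm e_x\le\abs P_x/\abs P'<1$.
\end{proof}

\subsubsection{\'Etale morphisms of models}
Next, we check that the seminorm is local for the \'etale topology of a formal model.

\begin{lem}\label{etale}
Let $\gtX\to\gtY$ be an \'etale morphism of admissible formal $k^\circ$-schemes with quasi-smooth generic fibers $X$ and $Y$, and let $x\in X$ map to $z\in Y$. Then the K\"ahler seminorm of a pluricanonical form at $z$ equals that of its pullback at $x$. The same holds for the geometric seminorm.
\end{lem}
\begin{proof}
By the local structure of \'etale morphisms, we may assume that $\gtY=\Spf\calA$ and that $\gtX$ is the formal completion of $\Spec\calB$, where $\calB=\calA[u,1/g]/(P)$, the polynomial $P$ is monic, and $P'(u)\in\calB^\times$. Then $\calB\otimes_{k^\circ}k$ is \'etale over $\calO(Y)$ and has dense image in $\calO(X)$. The extension $\calH(x)/\calH(z)$ is generated by $u(x)$, and it is unramified because $\abs u_x\le1$ and $\abs{P'(u)}_x=1$. So Lemma~\ref{change} and Corollary~\ref{affinoid}(i) prove the first claim. For the second one, extend the ground field to $\ok$.
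\end{proof}

\subsection{The skeleton of a model}

\subsubsection{Recollections}\label{semirecall}
A formal $k^\circ$-scheme $\gtX$ is \emph{strictly semistable} if it is locally \'etale over schemes $\gtZ=\Spf k^\circ\{T_0,\dots,T_n\}/(T_0\cdots T_n-a)$ with $0\ne a\in k^\circ$. It is \emph{semistable} if it has a strictly semistable \'etale covering. The generic fiber of $\gtZ$ is a domain in the torus with coordinates $T=(T_1,\dots,T_n)$. We use the following basic properties of these schemes and of their skeletons $S(\gtX)$, see \cite[Proposition~1.4 and \S5]{Ber}.
\begin{itemize}
\item[(S1)] $S(\gtZ)$ is the set of $T$-monomial points. If $\gtX'\to\gtX$ is \'etale then $S(\gtX')$ is the preimage of $S(\gtX)$.
\item[(S2)] If $\gtX$ is strictly semistable then the open faces of $S(\gtX)$ are the non-empty fibers of the reduction map $S(\gtX)\to\gtX_s$. The image of this map contains the generic points of $\gtX_s$.
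\item[(S3)] The special fiber $\gtX_s$ is reduced. If $\gtX=\Spf\calA$ then any non-zero element of $\calA\otimes_{k^\circ}k$ is of the form $ch$, where $c\in k^\times$ and $h\in\calA$ has non-zero reduction.
\end{itemize}

\subsubsection{Proof of Theorem~\ref{main}(ii)}
Assume first that $\gtX=\Spf\calA$ is \'etale over $\gtZ$. Then the pullback of $e$ generates $\omega_X$. The fibers of $\bfG^n_{m,\ok}\to\bfG_m^n$ are Galois orbits and the monomial points are Galois invariant. So a point over $\ok$ is monomial if and only if its image over $k$ is. By Lemmas \ref{torus} and \ref{etale} and by (S1), the geometric seminorm of $e$ is at most $1$ on $X$, and it equals $1$ exactly on $S(\gtX)$.

Write $\phi=ch\,e^{\otimes m}$ as in (S3), and let $W\subseteq\gtX_s$ be the open set where the reduction of $h$ does not vanish. Then $\abs h\le1$ on $X$, with equality exactly at the points that reduce to $W$. The set $W$ is non-empty by (S3), so some point of $S(\gtX)$ reduces to it by (S2). Hence the maximum of the geometric seminorm of $\phi$ is $\abs c$, and
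\[
\oM_\phi=\{x\in S(\gtX):\abs h_x=1\}=\{x\in S(\gtX):x\text{ reduces to }W\}.
\]

A general strictly semistable model is covered by finitely many such affine open sets, and we only need those on which the maximum is largest. Thus $\oM_\phi$ is closed and is the preimage in $S(\gtX)$ of an open subset of $\gtX_s$. By (S2) it is a union of open faces, and being closed it is a union of faces.

Finally, if $\gtX$ is semistable, choose an \'etale covering $\gtX'\to\gtX$ with $\gtX'$ quasi-compact and strictly semistable. It is surjective on the generic fibers. By Lemma~\ref{etale}, $\oM_\phi$ is the image of the geometric maximality locus of the pullback of $\phi$. The latter lies in $S(\gtX')$, so $\oM_\phi\subseteq S(\gtX)$ by (S1). \qed

\begin{thebibliography}{Tem17}

\bibitem[Ber99]{Ber}
V.~Berkovich, \emph{Smooth $p$-adic analytic spaces are locally contractible}, Invent. Math. \textbf{137} (1999), 1--84.

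\bibitem[BG84]{BG}
R.~Bieri and J.~R.~J.~Groves, \emph{The geometry of the set of characters induced by valuations}, J. Reine Angew. Math. \textbf{347} (1984), 168--195.

\bibitem[Coh69]{Coh}
P.~J.~Cohen, \emph{Decision procedures for real and $p$-adic fields}, Comm. Pure Appl. Math. \textbf{22} (1969), 131--151.

\bibitem[Den86]{Den}
J.~Denef, \emph{$p$-adic semi-algebraic sets and cell decomposition}, J. Reine Angew. Math. \textbf{369} (1986), 154--166.

\bibitem[Duc12]{Duc12}
A.~Ducros, \emph{Espaces de Berkovich, polytopes, squelettes et th\'eorie des mod\`eles}, Confluentes Math. \textbf{4} (2012); arXiv:1203.6498.

\bibitem[Duc18]{Duc18}
A.~Ducros, \emph{Families of Berkovich spaces}, Ast\'erisque \textbf{400} (2018).

\bibitem[DT24]{DT}
A.~Ducros and A.~Thuillier, \emph{Les squelettes accessibles d'un espace de Berkovich}, arXiv:2409.08755.

\bibitem[Elk73]{Elk}
R.~Elkik, \emph{Solutions d'\'equations \`a coefficients dans un anneau hens\'elien}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{6} (1973), 553--603.

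\bibitem[GR03]{GR}
O.~Gabber and L.~Ramero, \emph{Almost ring theory}, Lecture Notes in Math. 1800, Springer, 2003.

\bibitem[G\"un16]{Gun}
S.~G\"unther, \emph{Valuation theoretic methods in the birational geometry of algebraic varieties}, arXiv:1610.09809.

\bibitem[HL16]{HL}
E.~Hrushovski and F.~Loeser, \emph{Non-archimedean tame topology and stably dominated types}, Ann. of Math. Stud. 192, Princeton Univ. Press, 2016.

\bibitem[KS06]{KS}
M.~Kontsevich and Y.~Soibelman, \emph{Affine structures and non-Archimedean analytic spaces}, The unity of mathematics, Progr. Math. 244, Birkh\"auser, 2006, 321--385.

\bibitem[Mae26]{Mae}
M.~Maex, \emph{The integral (log) cotangent complex of extensions of valued fields}, arXiv:2604.01992.

\bibitem[MN15]{MN}
M.~Musta\c{t}\u{a} and J.~Nicaise, \emph{Weight functions on non-archimedean analytic spaces and the Kontsevich--Soibelman skeleton}, Algebr. Geom. \textbf{2} (2015), 365--404.

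\bibitem[Neu99]{Neu}
J.~Neukirch, \emph{Algebraic number theory}, Grundlehren Math. Wiss. 322, Springer, 1999.

\bibitem[Tem05]{Tem05}
M.~Temkin, \emph{A new proof of the Gerritzen--Grauert theorem}, Math. Ann. \textbf{333} (2005), 261--269.

\bibitem[Tem16]{Tem16}
M.~Temkin, \emph{Metrization of differential pluriforms on Berkovich analytic spaces}, Nonarchimedean and tropical geometry, Simons Symposia, Springer, 2016, 195--285; arXiv:1410.3079.

\bibitem[Tem17]{Tem17}
M.~Temkin, \emph{Altered local uniformization of Berkovich spaces}, Israel J. Math. \textbf{221} (2017), 585--603; arXiv:1503.05729.

\end{thebibliography}

\end{document}
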